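\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Proj}{Proj}
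\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Mori's program via elementary transformations]{Mori's program for rank 2 parabolic bundles on a rational curve via elementary transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Moon and Yoo on the moduli space of rank 2 parabolic bundles on $\PP^{1}$: the description of its effective cone, and the modular interpretation of its birational models. The proofs use no wall-crossing, no conformal blocks, and no list of the facets of the cone.
\end{abstract}

\maketitle

\section{Introduction}

To run \textbf{Mori's program} for a moduli space $M$ is to find its effective cone $\Eff(M)$, and then to decide what is parametrized by each of the models
\[
	M(D) := \Proj \bigoplus_{m \ge 0} H^{0}(M, \cO(\lfloor mD\rfloor)),
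	\qquad D \in \Eff(M).
\]
Complete answers are rare when the Picard number is large. Moon and Yoo gave one in \cite{MY14} for the moduli space $\cM(\vec{a})$ of semistable parabolic bundles of rank 2, degree 0 and weight $\vec{a}$ on $\PP^{1}$, with $n \ge 5$ parabolic points.

\subsection{The main results}

We derive their two theorems directly from the moduli problem. For each subset $I$ of the parabolic points with $|I|$ even, let $D_{I}$ be the divisor of bundles whose elementary transformation at $I$ is a nontrivial vector bundle (Definition \ref{def:DI}). A weight is \textbf{effective} if it admits a stable bundle, and \textbf{general} if moreover all semistable bundles are stable.

\begin{theorem}[Theorem \ref{thm:cone}]\label{thm:coneintro}
For every effective weight $\vec{a}$, the divisors $D_{I}$ generate $\Eff(\cM(\vec{a}))$. If $\vec{a}$ is general and $\cM(\vec{a})$ has Picard number $n+1$, this polyhedral cone has exactly $2^{n-1}$ extremal rays.
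\end{theorem}

\begin{theorem}[Theorem \ref{thm:models}]\label{thm:modelsintro}
Let $\vec{a}$ be an effective weight and let $D$ be a $\QQ$-divisor in the interior of $\Eff(\cM(\vec{a}))$. Then $\cM(\vec{a})(D) \cong \cM(\vec{b})$ for some effective weight $\vec{b}$.
\end{theorem}

These statements contain \cite[Theorems 1.1 and 1.2]{MY14}. The explicit classes of the rays in \cite[Theorem 6.2]{MY14} are recovered in Remark \ref{rem:classes}.

Several proofs are known. Moon and Yoo reduce by wall-crossing to a blow-up of a GIT quotient of $(\PP^{1})^{n}$, interpret its linear systems as conformal blocks, and run an induction on lattice paths counting those blocks. For the models they use Pauly's theorems on theta divisors (\cite{Pau96}). They treat higher rank in \cite{MY17}.

An earlier route starts from the work of Bauer (\cite{Bau91}), who described the wall-crossings and identified one of the moduli spaces with $\PP^{n-3}$ blown up at $n$ points. Mukai deduced the Mori chamber decomposition of this blow-up (\cite{Muk05}, made explicit in \cite[Section 3]{AM16}). Its effective cone was also computed by Castravet and Tevelev (\cite[Theorem 2.7]{CT06}), and by Brambilla, Dumitrescu and Postinghel (\cite{BDP16}). The argument of \cite{CT06} is the shortest that we know. It lets a Weyl group act by Cremona transformations, classifies the facets of the candidate cone by the theory of Coxeter polytopes, and finds a moving curve for each type of facet. Bauer's results are then needed to pass to $\cM(\vec{a})$.

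\subsection{Outline of the proof}

The complement of \emph{each} $D_{I}$ is the quotient of an open subset of $(\PP^{1})^{n}$ by $\PGL_{2}$, and the diagonals in this chart are other divisors $D_{J}$. Let $C$ be the cone generated by all the $D_{J}$. By classical invariant theory, an effective class lies in $C + \QQ D_{I}$ for every $I$. Every facet of $C$ contains some $D_{I}$, so the class lies in $C$. This is the proof of Theorem \ref{thm:coneintro}; we never have to know what the facets are.

For Theorem \ref{thm:modelsintro}, we show that the weights making a given bundle semistable form a polytope, whose vertices record the divisors $D_{I}$ avoiding that bundle. Hence suitable monomials in the equations of the $D_{I}$ generate an ample line bundle on $\cM(\vec{b})$. The same monomials are regular sections on $\cM(\vec{a})$, which lets us compare the two section rings.

Besides the existence and basic properties of the moduli space, we use only the splitting of bundles on $\PP^{1}$, the determinant of cohomology, and two textbook facts of invariant theory.

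Several ideas are borrowed. Charts obtained from the trivial bundle by elementary transformations are used by Loray and Saito (\cite{LS15}). Castravet and Tevelev remove each extremal divisor in turn to prove finite generation of the Cox ring (\cite[Section 3]{CT06}). That is the closest precedent for our argument, and our observation is that this device already determines the cone. The equations of the $D_{I}$ are the familiar level one theta functions, which appear as Cox ring generators in \cite{CT06, SV10}. Proposition \ref{prop:polytope} is in the spirit of the matroid polytopes of Edmonds and Gelfand--Serganova (\cite{Edm70, GS87}). Proving ampleness by showing that determinantal sections contract no curve follows Faltings (\cite{Fal93}).

\subsection{Structure of the paper}

Section \ref{sec:prelim} collects the standard facts that we quote. Section \ref{sec:cone} proves Theorem \ref{thm:coneintro}. Section \ref{sec:polytope} describes semistability by a polytope, and Section \ref{sec:models} proves Theorem \ref{thm:modelsintro}.

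\subsection*{Notation and conventions}

The ground field is $\CC$, and $p_{1}, \dots, p_{n} \in \PP^{1}$ are arbitrary distinct points with $n \ge 5$. For $I \subset [n] = \{1, \dots, n\}$, let $e_{I} \in \{0,1\}^{n}$ be its indicator vector. We call $I$ \textbf{even} if $|I|$ is even, and write $I + J$ for the symmetric difference. We put
\[
	X = (\PP^{1})^{n}, \qquad \Delta = \conv\{e_{I} \mid I \text{ even}\}.
\]
Effective cones are taken in the rational class group $\Cl(M)_{\QQ}$. For a general weight the moduli space is smooth and this is $\Pic(M)_{\QQ}$, as in \cite{MY14}.

\section{Preliminaries on parabolic bundles}\label{sec:prelim}

This section fixes notation and states the background results. None of it is new.

\subsection{The moduli space}

A \textbf{parabolic bundle} will mean a vector bundle $E$ of rank 2 and degree 0 on $\PP^{1}$ with lines $V_{i} \subset E|_{p_{i}}$. As a vector bundle, $E \cong \cO(k) \oplus \cO(-k)$ for some $k \ge 0$. We call $E$ \textbf{trivial} if $k = 0$, whatever the lines are. For a line subbundle $F \subset E$, put $I_{F} = \{i \mid F|_{p_{i}} = V_{i}\}$ and
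\[
	\mu_{F}(\vec{b}) = 2\deg F + \sum_{i \in I_{F}} b_{i} - \sum_{i \notin I_{F}} b_{i},
	\qquad \vec{b} \in [0,1]^{n}.
\]
Then $E$ is \textbf{$\vec{b}$-semistable} if $\mu_{F}(\vec{b}) \le 0$ for all $F$, and \textbf{$\vec{b}$-stable} if all these inequalities are strict. A \textbf{weight} is a rational point of $(0,1)^{n}$. Stability for a weight is open in families, and a stable bundle has only scalar automorphisms.

\begin{theorem}[\cite{MS80, Yok93}, {\cite[Section 3]{BY99}}]\label{thm:moduli}
For an effective weight $\vec{a}$, the functor of families of $\vec{a}$-semistable bundles is corepresented by an irreducible normal projective variety $\cM(\vec{a})$ of dimension $n-3$, whose points are the S-equivalence classes. The isomorphism classes of stable bundles form a smooth open subset $\cM(\vec{a})^{s}$, which is a fine moduli space.
\end{theorem}

See \cite[Section 2]{AFKM19} for an account of the moduli space in genus zero. Families are taken up to twisting by line bundles from the base. The universal family exists because, for the tautological family $(\cE, \{\cV_{i}\})$ of the GIT construction, scalars act trivially on $\cE \otimes \cV_{1}^{-1}$.

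A strictly semistable class is determined by $(\deg F, I_{F})$, where $\mu_{F}(\vec{a}) = 0$. So the complement of $\cM(\vec{a})^{s}$ is finite, and has codimension at least two. We therefore identify Weil divisors, and regular functions, on $\cM(\vec{a})^{s}$ and on $\cM(\vec{a})$.

\subsection{Elementary transformations}

For $I \subset [n]$, let
\[
	K_{I} = \ker\Big(E \to \bigoplus_{i \in I} E|_{p_{i}}/V_{i}\Big),
\]
a bundle of degree $-|I|$. Its parabolic line at $p_{i}$ is $V_{i}$ for $i \notin I$, and is the kernel of $K_{I}|_{p_{i}} \to E|_{p_{i}}$ for $i \in I$. For even $I$, the \textbf{elementary transformation} of $E$ is the parabolic bundle $E_{I} = K_{I}(|I|/2)$. The construction is functorial and works in families. Modifying twice at $p_{i}$ gives $E(-p_{i})$, so
\begin{equation}\label{eqn:group}
	(E_{I})_{J} \cong E_{I+J}.
\end{equation}

\subsection{Determinantal sections}

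Let $(\cE, \{\cV_{i}\})$ be any family of parabolic bundles over $S$, with projection $\pi : S \times \PP^{1} \to S$. For even $I$, the bundle $\cE_{I}(-1)$ has Euler characteristic zero on the fibers. So $R\pi_{*}\cE_{I}(-1)$ is locally represented by a square matrix. The determinants of these matrices define a section $s_{I}$ of
\[
	L_{I} = (\det R\pi_{*}\cE_{I}(-1))^{-1}.
\]
It vanishes exactly where $H^{0}(E_{I}(-1)) \ne 0$, that is, where $E_{I}$ is nontrivial.

The functor $\det R\pi_{*}$ commutes with base change and is multiplicative in short exact sequences (\cite{KM76}). Fix $y \in \PP^{1}$, and put $\delta = \det \cE|_{y}$ and $\cQ_{i} = \cE|_{p_{i}}/\cV_{i}$. The inclusions $\cE_{I}(-1) \subset \cE(|I|/2-1)$ and $\cE(k-1) \subset \cE(k)$ have quotients $\bigoplus_{i \in I}\cQ_{i}$ and $\cE|_{y}$. They give isomorphisms, natural in the family,
\begin{equation}\label{eqn:LI}
	L_{I} \cong L_{\emptyset} \otimes \delta^{-|I|/2} \otimes \bigotimes_{i \in I}\cQ_{i}.
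\end{equation}

Define the \textbf{degree} of a \textbf{monomial} $\prod s_{I}^{k_{I}}$, $k_{I} \ge 0$, to be $\sum k_{I}(1, e_{I})$. By \eqref{eqn:LI}, monomials of equal degree are sections of the same line bundle. Their ratios are compatible with base change and with isomorphisms of families. They are also unchanged by twisting with a line bundle from $S$, as this can be checked locally on $S$.

\subsection{Invariant theory}

Let $[u_{i}:v_{i}]$ be coordinates on the $i$-th factor of $X$. The \textbf{bracket} $[ij] = u_{i}v_{j} - u_{j}v_{i}$ is the equation of the diagonal $x_{i} = x_{j}$.

\begin{theorem}\label{thm:invariants}
\begin{enumerate}
\item \textup{(\cite[Theorem 2.6.A]{Wey39})} The brackets generate the ring $\CC[u_{1}, v_{1}, \dots, u_{n}, v_{n}]^{\SL_{2}}$.
\item \textup{(\cite[Corollary 1.2]{MFK94})} Two distinct closed orbits of a reductive group in an affine variety are separated by an invariant regular function.
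\end{enumerate}
\end{theorem}

\section{The effective cone of the moduli space}\label{sec:cone}

In this section we fix an effective weight $\vec{a}$, write $M = \cM(\vec{a})$, and evaluate the sections $s_{I}$ on the universal family over $M^{s}$.

\subsection{The divisors $D_{I}$ and their complements}

\begin{lemma}\label{lem:irreducible}
The section $s_{I}$ is nonzero, and its zero set is empty or irreducible. This set is the closure of the locus where $E_{I} \cong \cO(1) \oplus \cO(-1)$.
\end{lemma}

\begin{proof}
The zero set is the union of the loci $Z_{k}$ where $E_{I} \cong \cO(k) \oplus \cO(-k)$, for finitely many $k \ge 1$. The parabolic structures on $\cO(k) \oplus \cO(-k)$ are parametrized by $X$. Those whose transformation at $I$ is stable form an open subset, which maps onto $Z_{k}$ by \eqref{eqn:group}. The fibers are free orbits of $\Aut(\cO(k) \oplus \cO(-k))/\CC^{*}$, a group of dimension $2k+2$. So $Z_{k}$ is empty or irreducible of dimension $n-2k-2$. Hence $s_{I} \ne 0$. Every component of its zero set has dimension $n-4$, so it is the closure of $Z_{1}$.
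\end{proof}

\begin{definition}\label{def:DI}
For even $I$, let $D_{I} = \dv(s_{I})$, which may be zero. Let $U_{I} \subset M^{s}$ be the complement of its support.
\end{definition}

Put $\xi_{i} = c_{1}(\cQ_{i}) - \frac{1}{2}c_{1}(\delta)$. By \eqref{eqn:LI}, the linear map
\[
	\theta : \QQ^{n+1} \to \Cl(M)_{\QQ}, \qquad
	\theta(\ell, \vec{b}) = \ell D_{\emptyset} + \sum b_{i}\xi_{i},
\]
satisfies
\begin{equation}\label{eqn:theta}
	\theta(1, e_{I}) = D_{I}.
\end{equation}

Let $\cT$ be the family over $X$ whose fiber at $x$ is $\cO^{2}$ with the lines $V_{i} = x_{i}$. Let $X_{I} \subset X$ be the open subset over which $\cT_{I}$ is stable.

\begin{lemma}\label{lem:chart}
The family $\cT_{I}$ defines a principal $\PGL_{2}$-bundle $q_{I} : X_{I} \to U_{I}$, and $q_{I}^{*}D_{I+\{i,j\}}$ is the divisor of $[ij]$ on $X_{I}$.
\end{lemma}

\begin{proof}
Over $U_{I}$ the family $\cE_{I}$ is trivial on fibers, so $\cE_{I} = \pi^{*}\cW$ for a rank 2 bundle $\cW$ on $U_{I}$. A trivialization of $\PP(\cW)$ turns the parabolic lines of $\cE_{I}$ into $n$ points of $\PP^{1}$. Thus, by \eqref{eqn:group}, a morphism to $X_{I}$ is the same as a morphism to $U_{I}$ with a trivialization of the pull-back of $\PP(\cW)$. So $X_{I}$ is the projective frame bundle of $\cW$.

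Next, $(\cT_{I})_{I+\{i,j\}} \cong \cT_{\{i,j\}}$. The cohomology of $\cT_{\{i,j\}}(-1)$ is computed by the map $\CC^{2} \to \CC^{2}/x_{i} \oplus \CC^{2}/x_{j}$, whose determinant is $[ij]$.
\end{proof}

\subsection{The effective cone}

\begin{theorem}\label{thm:cone}
The cone $\Eff(M)$ is generated by the divisors $D_{I}$. If $\vec{a}$ is general and $M$ has Picard number $n+1$, then $\theta$ identifies the cone over $\{1\} \times \Delta$ with $\Eff(M)$, and the $D_{I}$ span $2^{n-1}$ distinct extremal rays.
\end{theorem}

\begin{proof}
Let $C$ be the cone generated by the $D_{I}$, and let $D$ be an effective integral divisor. Fix an even $I$. The closure of $q_{I}^{*}D$ in $X$ is the divisor of a multihomogeneous polynomial $f$. This divisor is invariant and $\SL_{2}$ has no nontrivial character, so $f$ is invariant. By Theorem \ref{thm:invariants}(1), some product $g = \prod [ij]^{k_{ij}}$ with $k_{ij} \ge 0$ has the same multidegree as $f$. The invariant rational function $f/g$ descends to $U_{I}$, so $D$ is linearly equivalent to $\sum k_{ij}D_{I+\{i,j\}}$ on $U_{I}$. By Lemma \ref{lem:irreducible}, a divisor supported outside $U_{I}$ is a rational multiple of $D_{I}$. Therefore
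\begin{equation}\label{eqn:local}
	D \in C + \QQ D_{I} \quad \text{for every even } I.
\end{equation}

In particular $C$ spans $\Cl(M)_{\QQ}$, and $\theta$ is surjective. Since $M$ is projective, $\Eff(M)$ contains no line. So if $\dim \Cl(M)_{\QQ} = 1$, then $C$ and $\Eff(M)$ are the same ray. Otherwise, let $\lambda \ge 0$ be the inequality defining a facet of $C$. The facet has positive dimension, so it contains some generator $D_{I}$. Then $\lambda(D) \ge 0$ by \eqref{eqn:local}. This holds for all facets, so $D \in C$.

If the Picard number is $n+1$, the surjection $\theta$ is an isomorphism. The $2^{n-1}$ points $e_{I}$ are vertices of the cube, hence of $\Delta$, and the last assertion follows from \eqref{eqn:theta}.
\end{proof}

\begin{remark}\label{rem:classes}
Suppose that the Picard number is $n+1$. The $D_{I}$ are then nonzero and pairwise nonproportional, so their supports are distinct. Thus $D_{I}$ meets $U_{I+\{1,2\}}$, and it is reduced by Lemma \ref{lem:chart}. In particular $D_{\emptyset}$ is the prime divisor of nontrivial bundles, which is the exceptional divisor of \cite{MY14}. The classes $\overline{\cO}(e_{i})$ of that paper are determined by $\overline{\cO}(e_{i}+e_{j}) = D_{\{i,j\}}$, so $\overline{\cO}(e_{i}) = \xi_{i} + \frac{1}{2}D_{\emptyset}$. Now \eqref{eqn:theta} reads
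\[
	D_{I} = \overline{\cO}(e_{I}) - (|I|/2-1)D_{\emptyset},
\]
which is the list of generators in \cite[Theorem 6.2]{MY14}.
\end{remark}

\section{The stability polytope of a parabolic bundle}\label{sec:polytope}

In this section we fix the bundle and vary the weight. For a parabolic bundle $E$, let
\[
	P(E) = \{\vec{b} \in [0,1]^{n} \mid E \text{ is $\vec{b}$-semistable}\}.
\]
The degrees of line subbundles are bounded above, and $\mu_{F} < 0$ on the whole cube if $\deg F < -n/2$. So only finitely many of the nonconstant affine functions $\mu_{F}$ matter. Hence $P(E)$ is a polytope, possibly empty, and $E$ is stable for a weight $\vec{b}$ if and only if $\vec{b}$ lies in the interior of $P(E) \subset \RR^{n}$.

\begin{proposition}\label{prop:polytope}
$P(E) = \conv\{e_{I} \mid I \text{ even},\ s_{I}(E) \ne 0\}$.
\end{proposition}

\begin{proof}
Let $I \subset [n]$ be arbitrary. The line subbundles of $K_{I}$ are the sheaves $F \cap K_{I}$, of degree $\deg F - |I \setminus I_{F}|$. So
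\[
	\mu_{F}(e_{I}) = 2\deg (F \cap K_{I}) - \deg K_{I}.
\]
Thus $e_{I} \in P(E)$ if and only if $K_{I}$ is a semistable vector bundle. On $\PP^{1}$, this means that $I$ is even and $E_{I}$ is trivial.

It remains to show that $\vec{b} \in P(E)$ is not a vertex of $P(E)$ if $T = \{i \mid 0 < b_{i} < 1\}$ is nonempty. Call $F$ \emph{tight} if $\mu_{F}(\vec{b}) = 0$. Suppose that $F \ne F'$ are both tight. The nonzero map $F \otimes F' \to \det E \cong \cO$ vanishes at $p_{i}$ for $i \in I_{F} \cap I_{F'}$, so $\deg F + \deg F' \le -|I_{F} \cap I_{F'}|$. Therefore
\[
	0 = \frac{\mu_{F}(\vec{b}) + \mu_{F'}(\vec{b})}{2}
	\le -\sum_{i \in I_{F} \cap I_{F'}}(1-b_{i}) - \sum_{i \notin I_{F} \cup I_{F'}} b_{i}.
\]
So each $i \in T$ lies in exactly one of $I_{F}$ and $I_{F'}$, and the linear parts of $\mu_{F}$ and $\mu_{F'}$ are opposite on $\RR^{T}$.

It follows that the tight subbundles together impose at most one linear condition on $\RR^{T}$. If $|T| = 1$ they impose none, because then no $\mu_{F}(\vec{b})$ is an integer. In either case some nonzero $v \in \RR^{T}$ is annihilated by the linear parts of $\mu_{F}$ for all tight $F$. Then $\vec{b} \pm \epsilon v \in P(E)$ for small $\epsilon > 0$.
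\end{proof}

\begin{corollary}\label{cor:polytope}
\begin{enumerate}
\item Only finitely many polytopes occur as $P(E)$.
\item Let $\vec{b} \in \Delta$ be rational and let $m > 0$ be sufficiently divisible. A parabolic bundle is $\vec{b}$-semistable if and only if some monomial of degree $m(1, \vec{b})$ is nonzero at it.
\item The effective weights are the rational points of $\inte\Delta$. A bundle at which no $s_{I}$ vanishes is stable for all of them.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (1) is immediate. For (2), write $\vec{b}$ as a rational convex combination of the vertices of each of the finitely many $P(E)$ containing it, and let $m$ clear all denominators. Conversely, the exponents of a monomial that is nonzero at $E$ exhibit $\vec{b}$ as a point of $P(E)$.

An effective weight lies in some $\inte P(E) \subset \inte\Delta$. A trivial bundle with distinct lines is stable for small equal weights, so effective weights exist. By Lemma \ref{lem:irreducible}, there are then bundles at which no $s_{I}$ vanishes. They have $P(E) = \Delta$, which gives (3).
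\end{proof}

The description of the effective weights in (3) is due to Bauer (\cite{Bau91}).

\section{Theta functions and birational models}\label{sec:models}

We first polarize each moduli space by monomials in the $s_{I}$, and then compare different weights. The ampleness below is also a consequence of \cite[Theorem 3.3]{Pau96}, but here it has a short direct proof.

\begin{lemma}\label{lem:ample}
Let $\vec{b}$ be an effective weight and let $m$ be sufficiently divisible. The line bundle of monomials of degree $m(1, \vec{b})$ on $\cM(\vec{b})^{s}$ extends to an ample line bundle on $\cM(\vec{b})$, which is generated by these monomials.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:polytope}(2), these monomials define a morphism $S \to \PP^{N}$ for every family of $\vec{b}$-semistable bundles over $S$, naturally in the family. So they define a morphism $\phi : \cM(\vec{b}) \to \PP^{N}$. We must show that $\phi^{*}\cO(1)$ is ample, that is, that $\phi$ contracts no curve.

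A contracted complete curve $\Gamma$ lies in the open set $W = \{s \ne 0\} \subset \cM(\vec{b})$ for one of the monomials $s = \prod s_{J}^{k_{J}}$. Choose $I$ with $k_{I} > 0$, so that $W \cap \cM(\vec{b})^{s} \subset U_{I}$. By \eqref{eqn:group} and \eqref{eqn:LI}, on the family $\cT_{I}$ the monomial $s$ is a section of $\cO_{X}(\sum k_{J}e_{I+J})$. The $i$-th degree of this line bundle is $mb_{i}$ or $m(1-b_{i})$, so it is ample. Hence $Y = \{s \ne 0\} \subset X$ is affine.

The family $\cT_{I}$ is semistable over $Y$, and gives a morphism $Y \to W$. Choose two distinct stable points of $\Gamma$. Their fibers in $Y$ are distinct closed orbits, so an invariant function on $Y$ separates them. This function descends to $W \cap \cM(\vec{b})^{s}$ by Lemma \ref{lem:chart}, and extends to $W$ by normality. It is nonconstant on the complete curve $\Gamma$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:models}
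Let $\vec{a}$ be an effective weight and let $D \in \inte\Eff(\cM(\vec{a}))$ be a $\QQ$-divisor. Then $\cM(\vec{a})(D) \cong \cM(\vec{b})$ for an effective weight $\vec{b}$ such that $\theta(1, \vec{b})$ is a positive multiple of $D$.
\end{theorem}

\begin{proof}
The model depends only on the ray spanned by the class of $D$. By Theorem \ref{thm:cone}, $\theta$ maps the cone over $\{1\} \times \Delta$ onto $\Eff(\cM(\vec{a}))$, hence maps interior onto interior. So we may assume that $D = \theta(1, \vec{b})$ with $\vec{b} \in \inte\Delta$ rational.

For any such $\vec{b}$, the bundles that are stable for both $\vec{a}$ and $\vec{b}$ form a common open subset $U$ of the two moduli spaces. It is nonempty by Corollary \ref{cor:polytope}(3). We use it to identify the function fields. A ratio of monomials of equal degree is then the same rational function on both spaces.

\emph{Step 1. We may choose $\vec{b}$ so that every $D_{I}$ which is zero on $\cM(\vec{a})$ is zero on $\cM(\vec{b})$.}
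Let $\cN$ be the set of $I$ with $D_{I} = 0$ on $\cM(\vec{a})$. There is nothing to do if $\cN$ is empty, as it is for Picard number $n+1$. Otherwise, put $t = \prod_{I \in \cN}s_{I}$ and let $\vec{z}$ be the barycenter of $\{e_{I}\}_{I \in \cN}$. Since $\theta(1, \vec{z}) = 0$, replacing $\vec{b}$ by $\epsilon\vec{b} + (1-\epsilon)\vec{z} \in \inte\Delta$ only rescales $D$. By Corollary \ref{cor:polytope}(1), taking a small rational $\epsilon > 0$, we may assume that every $P(E)$ containing $\vec{b}$ also contains $\vec{z}$.

Let $E$ be $\vec{b}$-stable. It is $\vec{z}$-semistable, so some monomial $s$, of the same degree as a power $t^{k}$, is nonzero at $E$. The function $s/t^{k}$ is regular on $\cM(\vec{a})$, hence constant. So $s$ is a constant multiple of $t^{k}$ on $\cM(\vec{b})^{s}$ too. Thus $t(E) \ne 0$, as required.

\emph{Step 2. Every prime divisor $Z$ of $\cM(\vec{b})$ meets $U$.}
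If no $s_{I}$ vanishes identically on $Z$, this follows from Corollary \ref{cor:polytope}(3). Otherwise $Z$ is the support of some $D_{I}$, and $D_{I} \ne 0$ on $\cM(\vec{a})$ by Step 1. Consider the parabolic structures on $\cO(1) \oplus \cO(-1)$ whose transformation at $I$ is $\vec{a}$-stable, and those for which it is $\vec{b}$-stable. By Lemma \ref{lem:irreducible}, these are two nonempty open subsets of $X$. A common point gives a point of $Z \cap U$.

\emph{Step 3. Comparison of the section rings.}
Take $m$ as in Lemma \ref{lem:ample}, and fix a monomial $s_{0}$ of degree $m(1, \vec{b})$. Let $A$ and $B$ be its divisors on $\cM(\vec{a})$ and on $\cM(\vec{b})$. They agree on $U$, the class of $A$ is $mD$, and $B$ is ample. We claim that, inside the function field,
\[
	H^{0}(\cM(\vec{a}), \cO(kA)) = H^{0}(\cM(\vec{b}), \cO(kB)) \qquad \text{for all } k \ge 0.
\]
The inclusion $\subset$ follows from Step 2. Conversely, let $f \ne 0$ belong to the right side, and let $\eta$ be the generic point of a prime divisor of $\cM(\vec{a})$. The birational map $\psi : \cM(\vec{a}) \dashrightarrow \cM(\vec{b})$ is defined at $\eta$, because its source is normal and its target is projective. By Lemma \ref{lem:ample}, some monomial $s$ of degree $m(1, \vec{b})$ is nonzero at $\psi(\eta)$. Then $s_{0}/s$ is a local equation of $B$ there. So $f \cdot (s_{0}/s)^{k}$ is regular at $\psi(\eta)$, hence at $\eta$. On $\cM(\vec{a})$ we have
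\[
	\dv(f) + kA = \dv\big(f \cdot (s_{0}/s)^{k}\big) + k\dv(s),
\]
and both terms on the right are effective at $\eta$. This proves the claim. Therefore
\[
	\cM(\vec{a})(D) \cong \Proj \bigoplus_{k \ge 0}H^{0}(\cM(\vec{b}), \cO(kB)) \cong \cM(\vec{b}). \qedhere
\]
\end{proof}

\end{document}
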